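\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,framed,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lo}{L^{\vee}}
\newcommand{\Hi}{L^{\wedge}}

\title{Optimal approximation for submodular maximization with bounded curvature over prescribed matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For maximizing a nondecreasing submodular function of curvature $c$, the ratio $1-c/e$ is optimal when the matroid is chosen by an adversary. We ask for the optimal ratio when the matroids are prescribed and only the function is adversarial. To each class of matroids closed under restriction we attach a density $d\in[0,1]$. For every such class with $d\le 1/2$ and every $c$, the optimal ratio in the value oracle model is exactly $1-c(1-d)^{1/d}$. For every class with $d\ge1/2$ and unrestricted curvature it is exactly $1-(1-d)/(1+2\sqrt{d(1-d)})$. This determines the approximability of monotone submodular maximization over every restriction-closed class of matroids. For a cardinality constraint $|S|\le dn$ we determine the optimal ratio for all pairs $(c,d)$.

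The algorithms rest on inequalities that compare the multilinear extension with the Lov\'asz extension. They require neither monotonicity nor nonnegativity, and they also give the exact trade-off between two additive measures of curvature for arbitrary submodular functions. We give applications to welfare maximization, forests in planar graphs, and maximum entropy sampling.
\end{abstract}

\section{Introduction}

A nondecreasing submodular function can be maximized within a factor of $1-1/e$ subject to a cardinality constraint \cite{NWF78}, or indeed any matroid constraint \cite{CCPV11}. No better factor is possible with polynomially many value queries \cite{NW78}. This worst case combines a bad function with a bad constraint, and one would like to know how much of it remains when more is known about either.

On the side of the function, the standard parameter is the \emph{total curvature} of Conforti and Cornu\'ejols \cite{CC84}. Curvature $c$ means that an element always retains a $1-c$ fraction of its initial marginal value. Sviridenko, Vondr\'ak and Ward \cite{SVW} showed that the optimal ratio for curvature $c$ is $1-c/e$.

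Their lower bound uses matroids in which an independent set is a vanishing fraction of the ground set. In an application, however, the matroids are known in advance: they describe allocations to $k$ players, or forests in a planar graph, or selections of a third of the data. Matching bounds for a given family of matroids were known in special cases, such as welfare maximization with $k$ players \cite{MSV08,FNS11} and the constraint $|S|\le n/k$ for an integer $k$ \cite{FSS25}, both with $c=1$. Here we consider all families and all curvatures together.

\subsection{Our Contribution}

The \emph{density} of a matroid with rank function $r$ is $\min_{A\ne\emptyset} r(A)/|A|$, the reciprocal of its fractional arboricity. The density $d(\C)$ of a class $\C$ is the supremum of the densities that can be guaranteed throughout $\C$ after contracting a set of bounded rank. In Section~\ref{sec:ratio} we define an explicit function $\rho(c,d)$, which satisfies
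\begin{equation}\label{eq:closed}
\rho(c,d)=1-c(1-d)^{1/d}\quad(d\le\tfrac12),
\qquad
\rho(1,d)=1-\frac{1-d}{1+2\sqrt{d(1-d)}}\quad(d\ge\tfrac12).
\end{equation}
At $d=0$ the first expression is read as $1-c/e$.

For every class $\C$ and every $c$, we give a polynomial-time $(\rho(c,d(\C))-\epsilon)$-approximation (Theorem~\ref{thm:class}). If $\C$ is closed under restriction, and either $d(\C)\le1/2$ or $c=1$, then any better constant requires exponentially many queries \emph{on the matroids of $\C$ itself} (Theorem~\ref{thm:hard}). Thus a single number decides how hard a class of matroids is. For general monotone submodular functions, such a class admits a constant ratio above $1-1/e$ if and only if $d(\C)>0$, and an approximation scheme if and only if $d(\C)=1$.

For uniform matroids we prove that $\rho(c,d)$ is optimal for all $c$ and $d$. One case is left open. For some pairs with $c<1$ and $1/2<d<1$, our hard instance uses the symmetry of the uniform matroid, and other classes of the same density may be easier.

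Our second result concerns arbitrary submodular functions $f:2^X\to\R$. Let $\Delta(j)$ be the difference between the largest and smallest marginal value of $j$, let $\Delta(A)=\sum_{j\in A}\Delta(j)$, and fix $a,b\ge0$. We show that a base $S$ with
\[
f(S)\ge f(O)-a\,\Delta(O)-b\,\Delta(X\setminus O)\qquad\text{for all bases }O
\]
can be found efficiently, in expectation and up to an arbitrarily small error, if and only if
\[
ay+b(1-y)\ge m(1-m)^{1/m}\qquad\text{for all }y\in(0,1),\text{ where }m=\min\{y,1-y\}
\]
(Theorem~\ref{thm:additive}). The boundary of this region runs from $(1/e,0)$ through $(1/8,1/8)$ to $(0,1/e)$. Its two ends correspond to the maximization and minimization results of \cite{SVW}.

The method of \cite{SVW} writes $f=g+\ell$ with $\ell$ linear, and recovers all of $\ell(O)$. That approach cannot give \eqref{eq:closed}: if $\ell(O)$ has coefficient $1$, then $g(O)$ has coefficient at most $1-1/e$ on uniform matroids of every density below $1$ (see Section~\ref{sec:hard}). We instead balance the two parts separately at each element. An element that is lightly used by the current fractional solution is oversampled, and the surplus in its linear value pays for the deficit in its submodular value.

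\subsection{Applications}

For welfare maximization with $k\ge2$ players whose valuations have curvature $c$, we obtain the ratio $1-c(1-1/k)^k-\epsilon$. For choosing a forest in a simple planar graph, the optimal ratio is $1-8c/27$. For maximum entropy sampling we obtain a guarantee for every positive definite matrix, whereas the guarantee in \cite{SVW} assumes that all eigenvalues are at least $1$. Details are in Section~\ref{sec:app}.

\subsection{Related Work}

Before \cite{SVW}, the best ratio for curvature $c$ was $(1-e^{-c})/c$ \cite{CC84,Von10}. Feldman \cite{Fel21} later simplified the algorithm for the sum of a submodular and a linear function.

Feldman, Naor and Schwartz \cite{FNS11} introduced density in this context. Their measured continuous greedy algorithm achieves $1-(1-d)^{1/d}$, so the algorithmic half of our result for $c=1$ and $d\le1/2$ is theirs. The matching bound for welfare maximization is due to Mirrokni, Schapira and Vondr\'ak \cite{MSV08}. Filmus, Schwartz and Smal \cite{FSS25} studied the constraint $|S|\le dn$, proved that this ratio is optimal when $1/d$ is an integer, and left the other densities open. The paths in Section~\ref{sec:greedy} are those of measured continuous greedy, run for a different length of time in each coordinate. The potential in Section~\ref{sec:double} comes from the double greedy algorithms of Buchbinder, Feldman, Naor and Schwartz \cite{BFNS12,BFNS14}.

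We take from recent work on non-monotone maximization the idea of proving an inequality that is affine in the unknown optimum and then applying online linear optimization. Aggarwal and Lu \cite{AL26} use it to obtain ratios that depend on the largest feasible multiple of the all-ones vector, and Aggarwal and Du \cite{AD26} to obtain the ratio $2\sqrt3-3$. Chen, Gao, Lin, Sun and Zhang \cite{CGLSZ26} characterize the worst-case non-monotone ratio as an infimum over hard instances satisfying a first-order balance condition. This condition extends Vondr\'ak's symmetry gap \cite{Von13}, and our hard functions satisfy it as well.

\section{Preliminaries}

Throughout, $X$ is a ground set of size $n$. Functions and matroids are given by value and independence oracles. Approximation ratios hold in expectation, and real arithmetic, including exponentials and logarithms, has unit cost.

\subsection{Set Functions}

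For $j\notin A$ write $f_A(j)=f(A+j)-f(A)$. The function $f$ is \emph{submodular} if $f_A(j)$ is nonincreasing in $A$. All marginal values then lie in $[-\mu,\mu]$, where $\mu=\max_j\max\{|f_\emptyset(j)|,|f_{X-j}(j)|\}$. A nonnegative, nondecreasing submodular function has \emph{curvature at most $c$} if $f_{X-j}(j)\ge(1-c)f_\emptyset(j)$ for all $j$.

The \emph{multilinear extension} $F(x)$ is the expected value of $f$ on a set containing each $j$ independently with probability $x_j$. For submodular $f$, each $\partial_jF$ is nonincreasing in every coordinate. Hence
\begin{equation}\label{eq:concave}
F(x')\le F(x)+\nabla F(x)\cdot(x'-x)\qquad\text{whenever }x'\ge x\text{ or }x'\le x .
\end{equation}
One random set gives an unbiased estimate of $\nabla F(x)$ with entries in $[-\mu,\mu]$. The \emph{Lov\'asz extension} is $\hat f(x)=\int_0^1f(\{j:x_j>t\})\,dt$. For submodular $f$ it is convex \cite{Lov83}, and therefore $\hat f\le F$. So for any random point $w\in[0,1]^X$,
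\begin{equation}\label{eq:jensen}
\E[F(w)]\ge\hat f(\E[w]).
\end{equation}

\subsection{Matroids}

For a matroid $\M$ on $X$ with rank function $r$, let $P(\M)=\{x\ge0:x(A)\le r(A)\ \forall A\subseteq X\}$ be its polytope and $B(\M)$ its base polytope. Membership in these polytopes and Euclidean projection onto them can be computed in polynomial time \cite{Fuj05}. The density of $\M$ is at least $d$ exactly when $d\one\in P(\M)$.

For a class $\C$, call $\delta\in[0,1]$ \emph{admissible} if there is a constant $k$ such that every $\M\in\C$ has a set $D$ of rank at most $k$ with $\delta\one\in P(\M/D)$. We define $d(\C)$ as the supremum of the admissible values.

We use the following known facts.
\begin{itemize}[itemsep=0ex]
\item \emph{Rounding} \cite{CCPV11,Von13}. Given $x\in P(\M)$, or $x\in B(\M)$, we can sample in polynomial time an independent set, or a base, $S$ with $\E[f(S)]\ge F(x)$ for submodular $f$.
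\item \emph{Concentration} \cite{CVZ10,PS97}. For $x\in B(\M)$ there is a random base $O$ with marginals $x$ and negatively correlated elements. Consequently $\Pr[\,\bigl||A\cap O|-x(A)\bigr|>t\,]\le2e^{-2t^2/|A|}$ for every nonempty $A$.
\item \emph{Covering and packing} (Edmonds; see \cite[Chapter 42]{Sch03}). If $|A|\le2r(A)$ for all $A$, then $X$ is the union of two bases. If $|X\setminus A|\ge m(r(X)-r(A))$ for all $A$, then $\M$ has $m$ disjoint bases.
\end{itemize}

\subsection{The Approximation Ratio}\label{sec:ratio}

For $x,y\in[0,1]$ define
\[
\Lo(y,x)=x-y+y(1-x)^{1/y},\qquad \Hi(y,x)=(1-y)\,x^{1/(1-y)},
\]
with $\Lo(0,x)=x$ and $\Hi(1,x)=0$. Both equal $x^2/2$ at $y=1/2$. Let $L=\Lo$ for $y\le1/2$ and $L=\Hi$ for $y\ge1/2$, and put
\[
H(y,x)=x-cL(y,x).
\]
This function is concave in $x$, with $0\le\partial_xH\le1$.

For $d\le1/2$ we define $\rho(c,d)$ by \eqref{eq:closed}, and we set $\rho(c,1)=1$. For $1/2<d<1$, let $\lambda_\alpha$ be the affine function with $\lambda_\alpha(d)=d$ and $\lambda_\alpha(1)=\alpha$, and define
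\begin{equation}\label{eq:rho}
\rho(c,d)=\max\bigl\{\alpha\in[d,1]:\ H(y,\lambda_\alpha(y))\ge\alpha y\ \text{ for all }y\in[\tfrac12,d]\bigr\}.
\end{equation}
The difference $H(y,\lambda_\alpha(y))-\alpha y$ is continuous and strictly decreasing in $\alpha$. It is nonnegative at $\alpha=d$ and nonpositive at $\alpha=1$. So the maximum $\rho$ exists, and at $\alpha=\rho$ equality holds for some $y^*\in[1/2,d]$. We call such a $y^*$ \emph{critical}, and write $x^*=\lambda_\rho(y^*)$. For $0<d\le1/2$ we set $y^*=x^*=d$. In both cases,
\begin{equation}\label{eq:critical}
H(y^*,x^*)=\rho y^*\quad\text{and}\quad\theta x^*+(1-\theta)\rho=d,\qquad\text{where }\theta=\frac{1-d}{1-y^*}.
\end{equation}

The next three lemmas are statements of calculus and are proved in the Appendix.

\begin{lemma}\label{lem:closed}
If $c=1$ and $1/2<d<1$, then $1/2$ is critical and $\rho(1,d)$ is given by \eqref{eq:closed}.
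\end{lemma}

\begin{lemma}\label{lem:lines}
Let $c>0$, $0\le d<1$ and $\alpha=\rho(c,d)$. There is $B\in[0,1]$ for which $x(y)=d+B(y-d)$ satisfies one of the following:
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0ex]
\item $x(y)-c\Lo(y,x(y))\ge\alpha y$ for all $y\in[0,1]$;
\item $x(y)-c\Hi(y,x(y))\ge\alpha y$ for all $y\in[0,1]$;
\item there are $\tau\ge0$ and $q\in(0,1]$ such that, for all $y\in[0,1]$,
\[
x(y)\le e^{-(1-y)\tau}\bigl(q^2+2q(1-q)y\bigr)\quad\text{and}\quad x(y)-c(1-y)e^{-\tau}q^2=\alpha y .
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:psi}
The function $\psi(y)=L(y,y)$ is concave on $[0,1]$. Every affine function that is at least $\psi$ on $[0,1]$ is also at least $\nu\Lo(y,y)+(1-\nu)\Hi(y,y)$ on $[0,1]$, for some constant $\nu\in[0,1]$.
\end{lemma}

\section{Comparison with the Lov\'asz Extension}\label{sec:compare}

Our algorithms work with two fractional points. The point $y$ is a guess for the optimum, and $x$ is the point that we would round if that guess were final. For $u,v\in[0,1]^X$ and $O\subseteq X$, let $z(O)$ be the vector that agrees with $u$ on $O$ and with $v$ outside $O$.

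We call $(u,v)$ \emph{attainable at $(x,y)$} if, for every submodular $f:2^X\to\R$, there is a vector $p$ such that
\begin{equation}\label{eq:attain}
F(x)+p\cdot(\one_O-y)\ \ge\ \hat f(z(O))\qquad\text{for all }O\subseteq X,
\end{equation}
and an unbiased estimate of $p$ with entries in $[-\mu,\mu]$ can be sampled in polynomial time.

Since $\hat f$ is convex, a convex combination of pairs attainable at $(x,y)$ is attainable there. Next, apply \eqref{eq:attain} to the two functions $f(S)=\pm|S\cap\{j\}|$, and average over a random $O$ with marginals $y$. The term involving $p$ vanishes, so every attainable pair satisfies
\begin{equation}\label{eq:mass}
y_ju_j+(1-y_j)v_j=x_j .
\end{equation}
Thus $(1-y_j)v_j$ is the part of $x_j$ that is spent outside $O$. The following theorem gives three ways to keep it small.

\begin{theorem}\label{thm:main}
Let $x,y\in[0,1]^X$. For each of the following statements there is an explicit pair $(u,v)$, attainable at $(x,y)$, that satisfies it:
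\begin{enumerate}[label=\textup{(\roman*)},itemsep=0ex]
\item $(1-y_j)v_j=\Lo(y_j,x_j)$ for all $j$;
\item $(1-y_j)v_j=\Hi(y_j,x_j)$ for all $j$;
\item $v_j\le e^{-\tau}q^2$ for all $j$, provided that $\tau\ge0$, $q\in(0,1]$ and $x_j\le e^{-(1-y_j)\tau}(q^2+2q(1-q)y_j)$ for all $j$.
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm:main} in the next two sections. First we explain how online gradient ascent \cite{Zin03} removes the term $p\cdot(\one_O-y)$.

\begin{framed}
\noindent{\bf Projected Ascent}
\begin{itemize}[itemsep=0ex,topsep=0.5ex]
\item Let $N=\lceil(Cn/\epsilon)^2\rceil$ and $\eta=1/(C\mu\sqrt N)$. Choose any $y^1\in K$.
\item For $i=1,\dots,N$, sample an estimate $\tilde p^{\,i}$ of $p(y^i)$, and let $y^{i+1}$ be the projection of $y^i+\eta\tilde p^{\,i}$ onto $K$.
\item Choose $i\in\{1,\dots,N\}$ uniformly, round $x(y^i)$, and return the resulting set $S$.
\end{itemize}
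\end{framed}

\begin{lemma}\label{lem:ascent}
Let $K$ be $P(\M)$ or $B(\M)$, and let $C$ be a constant. Suppose that for each $y\in K$ we can compute $x(y)\in K$ and sample an unbiased estimate of a vector $p(y)$, with entries in $[-C\mu,C\mu]$. If $\one_O\in K$ and
\[
F(x(y))+p(y)\cdot(\one_O-y)\ge Z\qquad\text{for all }y\in K,
\]
then Projected Ascent returns $S$ with $\E[f(S)]\ge Z-\epsilon\mu$.
\end{lemma}

\begin{proof}
Projection does not increase the distance to $\one_O$, so
\[
\|y^{i+1}-\one_O\|^2\le\|y^i-\one_O\|^2-2\eta\,\tilde p^{\,i}\cdot(\one_O-y^i)+\eta^2nC^2\mu^2 .
\]
Summing over $i$ and taking expectations gives
\[
\frac1N\sum_{i=1}^N\E\bigl[p(y^i)\cdot(\one_O-y^i)\bigr]\le\frac n{2\eta N}+\frac{\eta nC^2\mu^2}2\le\epsilon\mu .
\]
Hence the chosen point has expected multilinear value at least $Z-\epsilon\mu$, and rounding loses nothing in expectation.
\end{proof}

\section{Two Continuous Greedy Paths}\label{sec:greedy}

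\subsection{A Decreasing Path}

We prove part (i) of Theorem~\ref{thm:main}. For $t\ge0$ let
\[
x_j(t)=\max\{0,\,1-(1-x_j)e^{y_jt}\},\qquad A_t=\{j:x_j(t)>0\}.
\]
Put $p_j(t)=(1-x_j(t))\,\partial_jF(x(t))$ for $j\in A_t$, and $p_j(t)=0$ otherwise. Then $\frac d{dt}F(x(t))=-p(t)\cdot y$ for all but finitely many $t$.

Let $w(t)$ be obtained from $x(t)$ by raising the coordinates in $O\cap A_t$ to $1$. By \eqref{eq:concave}, $F(w(t))\le F(x(t))+p(t)\cdot\one_O$. Together these give
\begin{equation}\label{eq:ode}
-\frac d{dt}\Bigl[e^{-t}F(x(t))\Bigr]+e^{-t}p(t)\cdot(\one_O-y)\ \ge\ e^{-t}F(w(t)).
\end{equation}
Integrate over $[0,\infty)$ and apply \eqref{eq:jensen}. We obtain \eqref{eq:attain} with
\[
p=\int_0^\infty e^{-t}p(t)\,dt,\qquad
u_j=\int_{\{t:\,j\in A_t\}}e^{-t}\,dt,\qquad
v_j=\int_0^\infty e^{-t}x_j(t)\,dt .
\]
To estimate $p$, draw $t$ from the exponential distribution and estimate $\nabla F(x(t))$.

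If $y_j>0$, then $u_j=1-(1-x_j)^{1/y_j}$, and \eqref{eq:mass} gives $(1-y_j)v_j=\Lo(y_j,x_j)$. If $y_j=0$, then $v_j=x_j=\Lo(0,x_j)$. This proves (i).

\subsection{An Increasing Path}\label{sec:up}

Choose times $T_j\in[0,\infty]$ such that
\[
x_j(t)=x_j\,e^{(1-y_j)\min\{t,T_j\}}
\]
never exceeds $1$, and let $A_t=\{j:t<T_j\}$. Put $p_j(t)=x_j(t)\,\partial_jF(x(t))$ for $j\in A_t$, and $p_j(t)=0$ otherwise. Now $\frac d{dt}F(x(t))=p(t)\cdot(\one-y)$.

Let $w(t)$ be obtained from $x(t)$ by lowering the coordinates in $A_t\setminus O$ to $0$. By \eqref{eq:concave}, $F(w(t))\le F(x(t))-p(t)\cdot(\one-\one_O)$. So \eqref{eq:ode} holds for this path too.

For part (ii), let $T_j$ be the first time at which $x_je^{(1-y_j)t}=1$, or $\infty$ if there is none. Integrating as before gives an attainable pair with $u_j=\int_0^\infty e^{-t}x_j(t)\,dt$ and $v_j=e^{-T_j}$. If $y_j<1$, then $v_j=x_j^{1/(1-y_j)}$. If $y_j=1$, both sides of (ii) vanish. This proves (ii).

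\section{A Double Greedy Path}\label{sec:double}

For part (iii), we follow the increasing path until time $\tau$ and then split it in two. Write
\[
\pi_0=(1-q)^2,\qquad\pi_1=2q(1-q),\qquad\pi_2=q^2,\qquad m_j=\pi_2+\pi_1y_j .
\]

\begin{lemma}\label{lem:double}
Let $\zeta\in[0,1]^X$ and $x'_j=\zeta_jm_j$. There is a vector $p'$, which can be estimated as required in \eqref{eq:attain}, such that for all $O\subseteq X$,
\[
F(x')+p'\cdot(\one_O-y)\ \ge\ \pi_0F(0)+\pi_1F(\zeta\wedge\one_O)+\pi_2F(\zeta).
\]
\end{lemma}

\begin{proof}
For $s\in[0,1]$ let $x^-(s)=(1-s)x'$ and $x^+(s)=(1-s)x'+s\zeta$. Let $w(s)$ agree with $x^+(s)$ on $O$ and with $x^-(s)$ elsewhere. The potential
\[
\Phi(s)=\pi_0F(x^-(s))+\pi_1F(w(s))+\pi_2F(x^+(s))
\]
starts at $F(x')$ and ends at the right-hand side of the lemma.

Fix $s$, and put $a_j=\partial_jF(x^-(s))$ and $b_j=\partial_jF(x^+(s))$. Since $x^-\le w\le x^+$, we have $b_j\le\partial_jF(w(s))\le a_j$. Therefore coordinate $j$ contributes at most $\zeta_jh_j(1)$ to $\Phi'(s)$ if $j\in O$, and at most $\zeta_jh_j(0)$ otherwise, where
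\begin{align*}
h_j(1)&=-\pi_0m_ja_j+\pi_2(1-m_j)b_j+\pi_1(1-m_j)a_j,\\
h_j(0)&=-\pi_0m_ja_j+\pi_2(1-m_j)b_j-\pi_1m_jb_j .
\end{align*}
Using $1-m_j=\pi_0+\pi_1(1-y_j)$ and $\pi_0\pi_2=\pi_1^2/4$, we find
\[
y_jh_j(1)+(1-y_j)h_j(0)=-(a_j-b_j)\bigl(\pi_0\pi_2-y_j(1-y_j)\pi_1^2\bigr)\le0 .
\]
Hence $h_j(o)\le(h_j(1)-h_j(0))(o-y_j)$ for $o\in\{0,1\}$. It follows that $\Phi'(s)\le p'(s)\cdot(\one_O-y)$, where
\[
p'_j(s)=\zeta_j\pi_1\bigl((1-m_j)a_j+m_jb_j\bigr).
\]
Take $p'=\int_0^1p'(s)\,ds$. It does not depend on $O$, and we estimate it by drawing $s$ uniformly.
\end{proof}

Under the hypothesis of part (iii), we may take $T_j=\tau$ for all $j$ in Section~\ref{sec:up}, and then $x_j(\tau)\le m_j\le1$. Integrating \eqref{eq:ode} over $[0,\tau]$ gives
\[
F(x)+\Bigl(\int_0^\tau e^{-t}p(t)\,dt\Bigr)\cdot(\one_O-y)\ \ge\ \int_0^\tau e^{-t}F(w(t))\,dt+e^{-\tau}F(x(\tau)).
\]
Apply Lemma~\ref{lem:double} to $x'=x(\tau)$ with $\zeta_j=x_j(\tau)/m_j$, and then apply \eqref{eq:jensen}. This gives \eqref{eq:attain} with
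\[
p=\int_0^\tau e^{-t}p(t)\,dt+e^{-\tau}p',\qquad
u_j=\int_0^\tau e^{-t}x_j(t)\,dt+e^{-\tau}(\pi_1+\pi_2)\zeta_j,\qquad
v_j=e^{-\tau}\pi_2\zeta_j .
\]
Since $v_j\le e^{-\tau}q^2$, the proof of Theorem~\ref{thm:main} is complete.

\section{Submodular Maximization with Bounded Curvature}

In this section $f$ is nonnegative, nondecreasing and submodular, with curvature at most $c$, and $O$ is an optimal independent set.

\subsection{Matroids of Given Density}

\begin{theorem}\label{thm:density}
For all $c,d\in[0,1]$ and $\epsilon>0$ there is an algorithm that, given $f$ and a matroid of density at least $d$, returns in time polynomial in $n$ and $1/\epsilon$ an independent set $S$ with
\[
\E[f(S)]\ge(\rho(c,d)-\epsilon)f(O).
\]
\end{theorem}

\begin{proof}
If $c=0$ or $d=1$, the problem can be solved exactly. Otherwise delete all loops, so that $\mu\le f(O)$. Let $\alpha=\rho(c,d)$ and take $B$ from Lemma~\ref{lem:lines}. For $y\in P(\M)$ set
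\[
x=(1-B)\,d\one+By .
\]
This point lies in $P(\M)$, because $d\one$ does. Each case of Lemma~\ref{lem:lines}, combined with the same case of Theorem~\ref{thm:main}, gives a pair attainable at $(x,y)$ with $x_j-c(1-y_j)v_j\ge\alpha y_j$ for all $j$. By \eqref{eq:mass} this says $(1-c)x_j+cy_ju_j\ge\alpha y_j$. We deduce that
\begin{equation}\label{eq:pay}
(1-c)x_j\ \ge\ y_j\bigl[(1-c)\alpha+c(\alpha-u_j)^+\bigr].
\end{equation}
For $u_j\le\alpha$ this is the same inequality, and for $u_j>\alpha$ it follows from $x_j\ge y_ju_j$.

Define $\ell_j=(1-c)f_\emptyset(j)$ and $g(A)=f(A)-\ell(A)$. By the curvature bound, $g$ is nonnegative, nondecreasing and submodular, and $g_\emptyset(j)=cf_\emptyset(j)$. Removing an element $j$ from a set lowers $g$ by at most $g_\emptyset(j)$, so
\begin{equation}\label{eq:lovg}
\hat g(z(O))\ \ge\ \int_0^\alpha g(\{j\in O:u_j>t\})\,dt\ \ge\ \alpha g(O)-c\sum_{j\in O}(\alpha-u_j)^+f_\emptyset(j).
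\end{equation}
Let $b_j=f_\emptyset(j)\bigl[(1-c)\alpha+c(\alpha-u_j)^+\bigr]\in[0,\mu]$. The right-hand side of \eqref{eq:lovg} equals $\alpha f(O)-b\cdot\one_O$, and \eqref{eq:pay} gives $\ell\cdot x\ge b\cdot y$.

Let $G$ be the multilinear extension of $g$, and let $p$ be the vector in \eqref{eq:attain} for $g$. Then
\[
F(x)+(p+b)\cdot(\one_O-y)\ \ge\ G(x)+p\cdot(\one_O-y)+b\cdot\one_O\ \ge\ \hat g(z(O))+b\cdot\one_O\ \ge\ \alpha f(O).
\]
Lemma~\ref{lem:ascent}, with direction $p+b$ and $C=2$, completes the proof.
\end{proof}

\subsection{Classes of Matroids}

\begin{theorem}\label{thm:class}
For every class of matroids $\C$, every $c\in[0,1]$ and every fixed $\epsilon>0$, there is a polynomial-time $(\rho(c,d(\C))-\epsilon)$-approximation for maximizing $f$ over a matroid in $\C$.
\end{theorem}

\begin{proof}
Let $d=d(\C)$. If $d=0$, use Theorem~\ref{thm:density}. Otherwise $\delta=(1-\epsilon/2)d$ is admissible, with some constant $k$. A set $D$ with $\delta\one\in P(\M/D)$ is a flat, so we can find one of rank at most $k$ by testing the closures of all sets of size at most $k$.

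Try all $n^{O(k)}$ candidates for $O_1=O\cap D$, and return the best result. For each, let $\M'$ be the restriction of $\M/O_1$ to $X\setminus D$, and let $f'(A)=f(A\cup O_1)$. Then $f'$ has curvature at most $c$, and $\delta\one\in P(\M/D)\subseteq P(\M')$. Run the algorithm of Theorem~\ref{thm:density} on $(f',\M')$ with parameters $c$, $d$ and $\epsilon/2$, but round $(1-\epsilon/2)x$ in place of $x$. This point lies in $P(\M')$. Since the multilinear extension is nonnegative and concave along rays from $0$, the scaling loses at most a factor $1-\epsilon/2$. For the correct candidate, $O\setminus D$ is independent in $\M'$ and has value $f(O)$ under $f'$.
\end{proof}

\section{Inapproximability Results}\label{sec:hard}

We hide a random base of the given matroid inside the objective. On typical sets the objective is a concave function of the cardinality. On sets that overlap the hidden base unusually much, we continue it along a tangent line. No symmetry of the matroid is needed.

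\begin{lemma}\label{lem:gamma}
Let $0<\eta<\min\{y,1-y\}$. For $(u,v)\in[0,1]^2$ write $w=yu+(1-y)v$. There is a continuously differentiable function $\Gamma$ on $[0,1]^2$ such that:
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0ex]
\item $\partial_u\Gamma\in[0,y]$ and $\partial_v\Gamma\in[0,1-y]$, and both are nonincreasing in $u$ and in $v$;
\item $\Gamma(u,v)=w-L(y,w)$ whenever $u-v\le\eta$;
\item $\Gamma(1,0)\ge y-\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
First suppose that $y\le1/2$. Let $K=1/y\ge2$ and $\gamma(w)=w-L(y,w)=y(1-(1-w)^K)$. Define
\[
\Gamma(u,v)=\gamma(a)+\gamma'(a)(w-a),\qquad a=\min\{w,\,v+\eta\}.
\]
Since $w-v=y(u-v)$, property (b) holds. Where $w\le v+\eta$ we have $\Gamma=\gamma(w)$, and all second derivatives are nonpositive. Where $w>v+\eta$ we have
\[
\partial_u\Gamma=y\gamma'(a),\qquad\partial_v\Gamma=(1-y)\gamma'(a)+\gamma''(a)(w-a).
\]
These agree with the gradient of $\gamma(w)$ on the boundary between the two regions. In the second region $\partial_{uu}\Gamma=0$ and $\partial_{uv}\Gamma=y\gamma''(a)\le0$, while
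\[
\partial_{vv}\Gamma=(1-2y)\gamma''(a)+\gamma'''(a)(w-a)=(K-1)(K-2)(1-a)^{K-3}\bigl[(w-a)-y(1-a)\bigr].
\]
The bracket is nonpositive, since $w-a\le y(1-v)-\eta\le y(1-a)$. So the gradient is nonincreasing. It equals $(y,1-y)$ at $(0,0)$ and vanishes at $(1,1)$, which gives (a). Finally, $\Gamma(1,0)\ge y\gamma'(\eta)=y(1-\eta)^{K-1}\ge y-\eta$.

For $y>1/2$, let $\bar\Gamma$ be the function just constructed for $1-y$, and set $\Gamma(u,v)=\bar\Gamma(1-v,1-u)+w-(1-y)$. Each of (a)--(c) follows from the same property of $\bar\Gamma$.
\end{proof}

\begin{lemma}\label{lem:hide}
Let $\M$ have rank $r$, and partition $X$ into $X_1$ and $X_2$, of sizes $n_1>0$ and $n_2$. Suppose that $y\one_{X_1}+\one_{X_2}\in P(\M)$ and that $yn_1$ is an integer. Let $0<\eta<\min\{y,1-y\}$, $x\in[0,1]$ and $\omega=\partial_xH(y,x)$.

Then there is a distribution over nondecreasing submodular functions of curvature at most $c$, each with optimum at least $n_1(y-\eta)+\omega n_2$, on which every algorithm making $Q$ value queries has expected value at most
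\[
n_1H(y,x)+\omega(r-n_1x)+2n(Q+1)\,e^{-2\eta^2y^2(1-y)^2n_1}.
\]
\end{lemma}

\begin{proof}
The given vector lies in the base polytope of the truncation of $\M$ to rank $yn_1+n_2$. Let $O$ be a random base of this truncation with these marginals and with the concentration property. Then $X_2\subseteq O$ and $|O\cap X_1|=yn_1$.

For $S\subseteq X$ let $S_1=S\cap X_1$, and put
\[
u=\frac{|S_1\cap O|}{yn_1},\qquad v=\frac{|S_1\setminus O|}{(1-y)n_1},\qquad\text{so that}\quad w=\frac{|S_1|}{n_1}.
\]
Define
\[
f^O(S)=(1-c)|S_1|+cn_1\Gamma(u,v)+\omega|S\cap X_2|,\qquad f^0(S)=n_1H(y,w)+\omega|S\cap X_2| .
\]
By Lemma~\ref{lem:gamma}(a), $f^O$ is submodular, with marginal values in $[1-c,1]$ on $X_1$ and equal to $\omega\in[0,1]$ on $X_2$. So it has curvature at most $c$ and values in $[0,n]$. By part (c) of that lemma, $f^O(O)\ge n_1(y-\eta)+\omega n_2$.

The function $f^0$ does not depend on $O$. By concavity of $H$ in its second argument, every independent set $S$ satisfies
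\[
f^0(S)\le n_1H(y,x)+\omega(|S|-n_1x)\le n_1H(y,x)+\omega(r-n_1x).
\]
For a fixed $S$ we have $u-v=(|S_1\cap O|-y|S_1|)/(y(1-y)n_1)$. By Lemma~\ref{lem:gamma}(b) and concentration, $f^O(S)\ne f^0(S)$ with probability at most $2e^{-2\eta^2y^2(1-y)^2n_1}$.

Now fix the random bits of the algorithm and run it on $f^0$. Unless the two functions differ on one of its $Q$ queries or on its output, it returns the same set, with the same value, on $f^O$. A union bound finishes the proof.
\end{proof}

\begin{theorem}\label{thm:hard}
Fix $c\in[0,1]$ and $\epsilon>0$. In each of the following settings, no algorithm making $2^{o(n)}$ value queries is a $(\rho(c,d)+\epsilon)$-approximation for nondecreasing submodular functions of curvature at most $c$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0ex]
\item The matroid belongs to a restriction-closed class $\C$ with $d=d(\C)<1$, and either $d\le1/2$, or one of $1/2$ and $d$ is critical. By Lemma~\ref{lem:closed}, this condition always holds when $c=1$.
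\item The matroid is uniform of rank $\lceil dn\rceil$, for any $d\in(0,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume first that $d>0$, and let $y^*$, $x^*$ and $\theta$ be as in \eqref{eq:critical}. It suffices to find instances of Lemma~\ref{lem:hide} with
\begin{equation}\label{eq:limits}
n\to\infty,\qquad y\to y^*,\qquad n_1/n\to\theta,\qquad r/n\to d .
\end{equation}
To see this, take $x=x^*$ and put $\omega^*=\partial_xH(y^*,x^*)$. After division by $n$, the optimum is at least $\theta y^*+\omega^*(1-\theta)-\eta-o(1)$. By \eqref{eq:critical}, the algorithm obtains at most
\[
\theta H(y^*,x^*)+\omega^*(d-\theta x^*)+o(1)=\rho\cdot\bigl(\theta y^*+\omega^*(1-\theta)\bigr)+o(1).
\]
A small constant $\eta$ now gives the claim.

In setting (b), take $n_1=\lceil\theta n\rceil$ and $y=1-(n-r)/n_1$.

In setting (a), we first find nearly uniformly dense members of $\C$. For $\delta\in(d,1]$ and $\M\in\C$, let $D'$ maximize $\delta|A|-r(A)$. Comparing $D'$ with its supersets and with its subsets gives
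\begin{equation}\label{eq:dense}
\delta\one\in P(\M/D'),\qquad r(D')-r(A)\le\delta|D'\setminus A|\quad\text{for all }A\subseteq D'.
\end{equation}
Since $\delta$ is not admissible, $r(D')$ is unbounded as $\M$ ranges over $\C$.

Let $0<\delta_0<d$, and let $D$ be a set of rank at most $k=k(\delta_0)$ with $\delta_0\one\in P(\M/D)$. The restriction of $\M$ to $Y=D'\setminus D$ belongs to $\C$ and has density at least $\delta_0$. Its size is at least $r(D')-k$, and by \eqref{eq:dense} with $A=D'\cap D$ its rank is at most $k+\delta|Y|$. Letting $\delta_0$ and $\delta$ tend to $d$, we obtain matroids in $\C$ with $n\to\infty$ whose density $d_n$ and relative rank $r/n$ both tend to $d$.

If $y^*=d$, take $X_1=X$ and $y=\lfloor d_nn\rfloor/n$. If $y^*=1/2<d$, then eventually $d_n\ge1/2$, so $X$ is the union of two bases. Let $X_2$ be their intersection, and let $y=1/2$. The average of the two bases is the required vector, and $n_1=2(n-r)$. In both cases \eqref{eq:limits} holds.

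It remains to treat $d=0$. Take $\delta=1/m$ for an integer $m\ge2$. By \eqref{eq:dense}, the restriction to $D'$ has $m$ disjoint bases. Restricting to their union gives arbitrarily large members of $\C$ with density and relative rank $1/m$. The argument above then rules out any constant ratio above $\rho(c,1/m)$, and $\rho(c,1/m)\to1-c/e$.
\end{proof}

Lemma~\ref{lem:hide} also justifies the remark in the introduction about sums $g+\ell$. In a uniform matroid of density $d\in(0,1)$, take $c=1$, a small $y<d$, and $x=y$. Let $\ell$ be the linear term on $X_2$ and $g$ the rest of $f^O$. Up to errors $O(\eta n)+o(n)$, the algorithm obtains at most $(1-(1-y)^{1/y})g(O)+\ell(O)$. The coefficient of $g(O)$ tends to $1-1/e$ as $y\to0$.

\section{Optimizing Arbitrary Submodular Functions}

We now drop monotonicity and nonnegativity. For a submodular function $f:2^X\to\R$, let $\Delta(j)=f_\emptyset(j)-f_{X-j}(j)\ge0$. This measure of curvature is unchanged when a linear function is added to $f$. Recall that $\psi(y)=L(y,y)$, which equals $m(1-m)^{1/m}$ for $m=\min\{y,1-y\}$.

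\begin{theorem}\label{thm:additive}
Fix $a,b\ge0$. If $ay+b(1-y)\ge\psi(y)$ for all $y\in[0,1]$, then there is an algorithm that, given a submodular $f$, a matroid and $\epsilon>0$, returns in time polynomial in $n$ and $1/\epsilon$ a base $S$ with
\[
\E[f(S)]\ \ge\ f(O)-a\,\Delta(O)-b\,\Delta(X\setminus O)-\epsilon\mu\qquad\text{for every base }O .
\]
The same holds with independent sets in place of bases. If the condition fails, then this guarantee requires $2^{\Omega(n)}$ value queries, even for $\epsilon=1$ and uniform matroids.
\end{theorem}

\begin{proof}
Take $x=y$. Mix the pairs from parts (i) and (ii) of Theorem~\ref{thm:main} with the weights given by Lemma~\ref{lem:psi}. Together with \eqref{eq:mass}, this gives an attainable pair with
\[
y_j(1-u_j)=(1-y_j)v_j\le ay_j+b(1-y_j).
\]
Every set $A$ satisfies $f(A)\ge f(O)-\sum_{j\in O\setminus A}f_\emptyset(j)+\sum_{j\in A\setminus O}f_{X-j}(j)$. Averaging over the level sets of $z(O)$, we get
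\[
\hat f(z(O))\ \ge\ f(O)-a\Delta(O)-b\Delta(X\setminus O)+\sum_{j\in O}h_j(1)+\sum_{j\notin O}h_j(0),
\]
where $h_j(1)=a\Delta(j)-(1-u_j)f_\emptyset(j)$ and $h_j(0)=b\Delta(j)+v_jf_{X-j}(j)$. Moreover,
\[
y_jh_j(1)+(1-y_j)h_j(0)=\Delta(j)\bigl(ay_j+b(1-y_j)-(1-y_j)v_j\bigr)\ge0 .
\]
So the two sums add up to at least $(h(1)-h(0))\cdot(\one_O-y)$. Lemma~\ref{lem:ascent} now applies with the direction $p-h(1)+h(0)$.

Conversely, suppose that the condition fails. Then it fails at some rational $y\in(0,1)$. Apply Lemma~\ref{lem:hide} to the uniform matroid of rank $yn$, with $c=1$, $X_1=X$ and $x=y$. Here $\Delta(j)\le1$, so the guarantee promises at least $n(y-\eta-ay-b(1-y))-1$. With $2^{o(n)}$ queries, an algorithm obtains at most $n(y-\psi(y))+o(n)$. For small $\eta$ these bounds are incompatible.
\end{proof}

The choice $a=b=1/8$ gives additive error $\Delta(X)/8$ for every submodular function and every matroid, and $1/8$ cannot be lowered.

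The choice $(a,b)=(0,1/e)$ recovers the minimization result of \cite{SVW}. A nonnegative, nonincreasing supermodular function $f$ of curvature $c<1$ satisfies $f(O)\ge(1-c)\sum_{j\notin O}|f_\emptyset(j)|$. So for the submodular function $-f$ we have $\Delta(X\setminus O)\le\frac c{1-c}f(O)$, which gives the ratio $1+\frac c{(1-c)e}$.

\section{Applications}\label{sec:app}

\paragraph{Welfare maximization.}
Allocations of items to $k\ge2$ players are the independent sets of a partition matroid of density $1/k$. If each valuation has curvature at most $c$, then so does the total welfare. Theorem~\ref{thm:density} gives the ratio $1-c(1-1/k)^k-\epsilon$. For two players this is $1-c/4-\epsilon$.

\paragraph{Forests in planar graphs.}
The graphic matroids of simple planar graphs form a restriction-closed class in which $|A|\le3r(A)$ for all $A$. A triangulation on $N$ vertices has $3N-6$ edges and rank $N-1$, and contracting a set of rank $k$ removes at most $3k$ edges. So the class has density $1/3$. By Theorems~\ref{thm:class} and~\ref{thm:hard}, its optimal ratio is $1-8c/27$.

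\paragraph{Maximum entropy sampling.}
Let $M$ be a positive definite $n\times n$ matrix with condition number $\kappa$. We wish to maximize the submodular function $f(S)=\ln\det M[S,S]$ subject to $|S|=k$. By Cramer's rule and the Kantorovich inequality,
\[
\Delta(j)=\ln\bigl(M_{jj}(M^{-1})_{jj}\bigr)\le\ln\frac{(\kappa+1)^2}{4\kappa}.
\]
Choose $(a,b)$ to be a supporting line of $\psi$ at $k/n$. Theorem~\ref{thm:additive} then gives expected additive error at most $n\,\psi(k/n)\ln\frac{(\kappa+1)^2}{4\kappa}+\epsilon\mu$.

\begin{thebibliography}{99}

\bibitem{AD26} V.~Aggarwal and D.~Du. A $(2\sqrt3-3)$-approximation for online and offline non-monotone DR-submodular maximization. arXiv:2610.21072.

\bibitem{AL26} V.~Aggarwal and Y.~Lu. Geometry-dependent online and offline approximation for non-monotone DR-submodular maximization. arXiv:2610.00545.

\bibitem{BFNS12} N.~Buchbinder, M.~Feldman, J.~Naor, and R.~Schwartz. A tight linear time (1/2)-approximation for unconstrained submodular maximization. In \emph{Proc. 53rd FOCS}, 2012.

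\bibitem{BFNS14} N.~Buchbinder, M.~Feldman, J.~Naor, and R.~Schwartz. Submodular maximization with cardinality constraints. In \emph{Proc. 25th SODA}, 2014.

\bibitem{CCPV11} G.~Calinescu, C.~Chekuri, M.~P\'al, and J.~Vondr\'ak. Maximizing a monotone submodular function subject to a matroid constraint. \emph{SIAM J. Comput.}, 40(6):1740--1766, 2011.

\bibitem{CVZ10} C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen. Dependent randomized rounding via exchange properties of combinatorial structures. In \emph{Proc. 51st FOCS}, 2010.

\bibitem{CGLSZ26} S.~Chen, Y.~Gao, K.~Lin, X.~Sun, and J.~Zhang. The optimal approximation threshold for nonnegative DR-submodular maximization under down-closed convex constraints. arXiv:2612.50790.

\bibitem{CC84} M.~Conforti and G.~Cornu\'ejols. Submodular set functions, matroids and the greedy algorithm: tight worst-case bounds and some generalizations of the Rado--Edmonds theorem. \emph{Discrete Appl. Math.}, 7(3):251--274, 1984.

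\bibitem{Fel21} M.~Feldman. Guess free maximization of submodular and linear sums. \emph{Algorithmica}, 83:853--878, 2021.

\bibitem{FNS11} M.~Feldman, J.~Naor, and R.~Schwartz. A unified continuous greedy algorithm for submodular maximization. In \emph{Proc. 52nd FOCS}, 2011.

\bibitem{FSS25} Y.~Filmus, R.~Schwartz, and A.~Smal. Separating coverage and submodular: maximization subject to a cardinality constraint. In \emph{Proc. 26th IPCO}, 2025.

\bibitem{Fuj05} S.~Fujishige. \emph{Submodular Functions and Optimization}. Elsevier, second edition, 2005.

\bibitem{Lov83} L.~Lov\'asz. Submodular functions and convexity. In \emph{Mathematical Programming: The State of the Art}, pages 235--257. Springer, 1983.

\bibitem{MSV08} V.~Mirrokni, M.~Schapira, and J.~Vondr\'ak. Tight information-theoretic lower bounds for welfare maximization in combinatorial auctions. In \emph{Proc. 9th EC}, 2008.

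\bibitem{NW78} G.~L. Nemhauser and L.~A. Wolsey. Best algorithms for approximating the maximum of a submodular set function. \emph{Math. Oper. Res.}, 3(3):177--188, 1978.

\bibitem{NWF78} G.~L. Nemhauser, L.~A. Wolsey, and M.~L. Fisher. An analysis of approximations for maximizing submodular set functions---I. \emph{Math. Programming}, 14:265--294, 1978.

\bibitem{PS97} A.~Panconesi and A.~Srinivasan. Randomized distributed edge coloring via an extension of the Chernoff--Hoeffding bounds. \emph{SIAM J. Comput.}, 26(2):350--368, 1997.

\bibitem{Sch03} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem{SVW} M.~Sviridenko, J.~Vondr\'ak, and J.~Ward. Optimal approximation for submodular and supermodular optimization with bounded curvature. \emph{Math. Oper. Res.}, 42(4):1197--1218, 2017.

\bibitem{Von10} J.~Vondr\'ak. Submodularity and curvature: the optimal algorithm. \emph{RIMS K\^oky\^uroku Bessatsu}, B23:253--266, 2010.

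\bibitem{Von13} J.~Vondr\'ak. Symmetry and approximability of submodular maximization problems. \emph{SIAM J. Comput.}, 42(1):265--304, 2013.

\bibitem{Zin03} M.~Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. In \emph{Proc. 20th ICML}, 2003.

\end{thebibliography}

\appendix

\section{Proofs Omitted from the Main Body}

We use two computations repeatedly.

First, let $x\in(0,1)$ be an affine function of $y>0$ with slope $B$. Put
\[
T=-\frac{\ln(1-x)}y,\qquad R=\frac B{1-x},\qquad W=y(1-x)^{1/y}=ye^{-T}.
\]
Since $T'=(R-T)/y$ and $R'=R^2$, we have
\begin{equation}\label{eq:W}
W'=e^{-T}(1+T-R),\qquad W''=\frac{e^{-T}}y\bigl[(R-T)^2-yR^2\bigr].
\end{equation}
Note that $(1-x)T\le x/y$. If $B$ lies between these two numbers, then
\begin{equation}\label{eq:kappa}
0\ \le\ 1-\frac TR\ \le\ 1-\frac{(1-x)yT}x\ \le\ \min\Bigl\{x,\frac{yT}2\Bigr\}.
\end{equation}
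The last step uses $yT\ge x$ for the first bound, and $t/(e^t-1)\ge1-t/2$ at $t=yT$ for the second.

Second, let $c>0$, write $s=1-y>0$, and consider a line $x=\alpha-Bs$ through $(y,x)=(1,\alpha)$. With $z=(\alpha-B)/c$,
\begin{equation}\label{eq:z}
x-c\Hi(y,x)-\alpha y=cs\,(z-x^{1/s}).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:closed}]
Let $q=\sqrt d/(\sqrt d+\sqrt{1-d})$ and $\alpha=1-(1-q)^2$. This is the value in \eqref{eq:closed}. Since $q^2+2q(1-q)d=d$, we have $\lambda_\alpha(y)=q^2+2q(1-q)y$, and $z=q^2$ in \eqref{eq:z}. For $s\le1/2$, convexity of $q^{2s}$ gives
\[
z^s\ \ge\ q+(\tfrac12-s)(-2q\ln q)\ \ge\ q+(\tfrac12-s)\,2q(1-q)=\lambda_\alpha(1-s),
\]
with equality at $s=1/2$. By \eqref{eq:z}, $\alpha$ is feasible in \eqref{eq:rho} and is tight at $y=1/2$. Hence it is the maximum.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lines}]
For $d=0$, take $B=1$. Then (i) follows from $(1-y)^{1/y}\le1/e$. For $d>0$ there are three cases.

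\medskip\noindent\emph{Case 1: $d\le1/2$.}
Let $N(y,x)=x-c\Lo(y,x)-\alpha y=(1-c)x+cy-cW-\alpha y$. For $y\in(0,1]$ we have $N(y,0)<0<N(y,1)$, and $\partial_xN>0$ for $x<1$. So the equation $N(y,\varphi(y))=0$ defines a smooth function $\varphi$ with values in $(0,1)$, and $\varphi(d)=d$. We show that $\varphi$ is concave.

Fix $y$, and let $x=\varphi(y)$ and $B=\varphi'(y)$. The equation $N=0$ says
\begin{equation}\label{eq:alpha}
\alpha=(1-c)\,x/y+c\,(1-e^{-T}).
\end{equation}
The derivative of $N$ along the tangent line vanishes. By \eqref{eq:W} and \eqref{eq:alpha}, this means
\[
(1-c)(B-x/y)+ce^{-T}(R-T)=0 .
\]
So $B$ lies between $(1-x)T$ and $x/y$, and \eqref{eq:kappa} applies.

If $x>y$, then \eqref{eq:alpha} gives $e^{-T}\ge(1-d)^{1/d}\ge1/4$, and so $T<2$. Thus $\min\{x,yT/2\}\le y$ in all cases. It follows that $(R-T)^2\le yR^2$, and $W''\le0$ by \eqref{eq:W}. Differentiating $N(y,\varphi(y))=0$ twice gives $\varphi''=cW''/\partial_xN\le0$.

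The tangent to $\varphi$ at $d$ therefore lies above $\varphi$. Its slope is between $0$ and $\varphi(d)/d=1$. This line satisfies (i).

\medskip
In the remaining cases $d>1/2$. We use the variable $s=1-y$, and put $\sigma=1-d$. The line $\lambda_\alpha$ is $\alpha-B_0s$, where $B_0=(\alpha-d)/\sigma\in[0,1]$.

\medskip\noindent\emph{Case 2: some $y^*<d$ is critical.}
Take $B=B_0$ and $z=(\alpha-B)/c$, and let $s^*=1-y^*$. Then $x(y)-c(1-y)z=\alpha y$ for all $y$. By \eqref{eq:z}, $z=(x^*)^{1/s^*}\in(0,1)$. Moreover, the convex function $D(s)=z^s-(\alpha-Bs)$ is nonnegative on $[\sigma,1/2]$ and vanishes at $s^*>\sigma$.

If $s^*<1/2$, then $s^*$ is a global minimum of $D$. So (iii) holds with $q=1$ and $\tau=-\ln z$.

If $s^*=1/2$, put $\xi=\sqrt z$. From $\alpha-B/2=\xi$ and $\alpha-B=c\xi^2$ we get $B=2\xi(1-c\xi)\ge2\xi(1-\xi)$. From $D'(1/2)\le0$ we get $B\le-2\xi\ln\xi$. For $q\in[\xi,1]$ let $\tau=2\ln(q/\xi)$, so that $e^{-\tau}q^2=z$, and let
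\[
h(s)=e^{-s\tau}\bigl(q^2+2q(1-q)(1-s)\bigr).
\]
This function is convex on $[0,1]$, and
\[
h(\tfrac12)=\xi,\qquad -h'(\tfrac12)=2\xi\bigl(\ln(q/\xi)+1-q\bigr).
\]
As $q$ moves from $\xi$ to $1$, the last expression moves from $2\xi(1-\xi)$ to $-2\xi\ln\xi$. Choose $q$ for which it equals $B$. Then $\alpha-Bs$ is the tangent to $h$ at $1/2$, so it lies below $h$. This is (iii).

\medskip\noindent\emph{Case 3: $d$ is critical.}
Put $E=d^{1/\sigma}<d$ and $T=-(\ln d)/\sigma\ge1$. Then $\alpha=1-c\sigma E/d$. For a slope $B$, let
\[
x=d-B(s-\sigma),\qquad N_B(s)=x-csx^{1/s}-\alpha(1-s).
\]
We have $N_B(\sigma)=0$ and
\[
N_B'(\sigma)=\alpha-B-cE(1+T-B/d).
\]
This derivative is nonnegative for $B=B_0$, by \eqref{eq:rho}, and equals $-cET<0$ for $B=1$. Choose $B\in[B_0,1)$ for which it vanishes. Then $0<x\le1$ on $[0,1]$, and
\[
x-\alpha(1-s)=\beta+\kappa s,\qquad\beta=(B-B_0)\sigma\ge0,\qquad\kappa=\alpha-B=cE(1+T-B/d)>0 .
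\]
At $s=0$, statement (ii) says $\beta\ge0$. For $s>0$ it is equivalent to $J(s)\ge0$, where
\[
J(s)=s\ln\frac{\beta+\kappa s}{cs}-\ln x .
\]
We have $J(\sigma)=J'(\sigma)=0$ and $J(0^+)\ge0$, and
\[
J''(s)=\frac{B^2}{x^2}-\frac{\beta^2}{s(\beta+\kappa s)^2}.
\]
The sign of $J''$ is that of $B\sqrt s\,(\beta+\kappa s)-\beta x$, which is nondecreasing in $s$. So there is $s_0\in[0,1]$ such that $J$ is strictly concave on $(0,s_0)$ and convex on $(s_0,1)$.

If $\sigma<s_0$, strict concavity would force $J(0^+)<0$. Hence $\sigma\ge s_0$, and $J\ge0$ on the convex part. On the concave part, $J$ is nonnegative at both ends, and so it is nonnegative throughout. This proves (ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:psi}]
Apply \eqref{eq:W} and \eqref{eq:kappa} to the line $x=y$. They show that $\Lo(y,y)=y(1-y)^{1/y}$ is concave on $[0,1]$. Its slope is $1/e$ at $0$ and $(\ln4-1)/4>0$ at $1/2$. The function $\Hi(y,y)$ is its reflection about $1/2$. Hence $\psi$ is concave.

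Every affine function above $\psi$ lies above one of the following: a tangent to $\Lo(y,y)$ at a point of $[0,1/2]$, a tangent to $\Hi(y,y)$ at a point of $[1/2,1]$, or a convex combination of the two tangents at $1/2$. Each tangent lies above its own function on all of $[0,1]$, which proves the lemma.
\end{proof}

\end{document}
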